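\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}

\begin{document}

\title[Mixed norm estimates for Radon transforms]{A Short Proof of the Mixed Norm Estimate for the Transversal and Heisenberg Radon Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
B. Rubin found all exponents for which the transversal Radon transform on $\R^m$, and with it the Radon transform on the Heisenberg group, is bounded from $L^p$ to $L^q(L^r)$. His argument reduces the problem to a theorem of Oberlin and Stein. We prove the result directly, for all exponents, from the inequalities of H\"older and Hausdorff--Young. The same proof gives the Oberlin--Stein inequality. The change of variables behind it also yields Rubin's two weighted equalities from a single Gaussian integral.
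\end{abstract}

\maketitle

\section{Introduction}

Write points of the Heisenberg group $\HH_n=\C^n\times\R$ as $(z,t)$. Strichartz \cite{Str2} attached to this group the transform
\[
(R_Hf)(z,t)=\int_{\C^n} f\Big(\zeta,\,t-\frac12\,\mathrm{Im}\,(z\cdot\bar\zeta)\Big)\,d\zeta .
\]
It is a special case of the \emph{transversal Radon transform}, which is defined for functions of $x=(x',x_m)\in\R^m$, $m\ge2$, by
\begin{equation}\label{RT}
(R_Tf)(a,b)=\int_{\R^{m-1}}f(x',a\cdot x'+b)\,dx',\qquad a\in\R^{m-1},\quad b\in\R .
\end{equation}
Indeed, for $m=2n+1$ and $x'=(\mathrm{Re}\,\zeta,\mathrm{Im}\,\zeta)$ we have
\begin{equation}\label{HT}
(R_Hf)(u+iv,t)=(R_Tf)(a,t),\qquad a=\tfrac12(-v,u).
\end{equation}
The size of $R_Tf$ is measured by the mixed norm
\[
\|\psi\|_{q,r}=\bigg(\int_{\R^{m-1}}\Big[\int_\R|\psi(a,b)|^r\,db\Big]^{q/r}da\bigg)^{1/q},
\]
with essential suprema when an exponent is infinite. On $\HH_n$ we use the same notation with $(z,t)$ in place of $(a,b)$.

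Strichartz \cite{Str2} obtained a mixed norm estimate for $R_H$ on $L^p$ when $1\le p\le 1+1/(2n+1)$. Rubin \cite{Ru} extended it to the largest possible range of $p$ and to $R_T$ in every dimension. To do so he passed to the classical hyperplane Radon transform and quoted the theorem of Oberlin and Stein \cite{OS} and Strichartz \cite{Str1}, which carries the whole analytic difficulty. This suggests the following question.

\medskip
\noindent{\bf Question.} Can the sharp estimate be read off from (\ref{RT}) by elementary Fourier analysis?
\medskip

We show that it can.

\medskip
\noindent{\bf Main results.} Our principal object is \cite[Theorem 1.4]{Ru}. As usual, $1/p+1/p'=1$.

\begin{theorem}\label{main}
Let $m\ge2$ and $1\le p,q,r\le\infty$. The inequality
\begin{equation}\label{est}
\|R_Tf\|_{q,r}\le c\,\|f\|_p
\end{equation}
holds for all $f\in C_c^\infty(\R^m)$, with $c$ independent of $f$, if and only if
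\begin{equation}\label{exp}
1\le p<\frac m{m-1},\qquad q=p',\qquad \frac1r=1-\frac m{p'} .
\end{equation}
Under these conditions, for every $f\in L^p(\R^m)$ the integral {\rm(\ref{RT})} converges absolutely for almost all $(a,b)$, and {\rm(\ref{est})} holds.
\end{theorem}

By (\ref{HT}), $\|R_Hf\|_{q,r}=4^{n/q}\|R_Tf\|_{q,r}$. Thus Theorem \ref{main} contains \cite[Theorem 8.3]{Ru}:

\begin{corollary}
The operator $R_H$ satisfies $\|R_Hf\|_{q,r}\le c\,\|f\|_p$ if and only if $1\le p<1+1/(2n)$, $q=p'$, and $1/r=1-(2n+1)/p'$.
\end{corollary}

For $m<q<m+1$, which is the range that Rubin added to that of Strichartz, the proof of (\ref{est}) is the chain
\[
\|R_Tf\|_{q,r}^q\le c\iint|\hat f(-\xi a,\xi)|^q\,|\xi|^{m-1}\,d\xi\,da=c\,\|\hat f\|_q^q\le c\,\|f\|_p^q .
\]
The first inequality is a fact about functions of one variable, proved in Lemma \ref{line}. The weight it requires is exactly the Jacobian of the map $(a,\xi)\mapsto(-\xi a,\xi)$. The last inequality is that of Hausdorff and Young. Larger values of $q$ then follow from H\"older's inequality.

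The same Jacobian gives both equalities of \cite[Theorem 1.1]{Ru}, which are the cases $\varepsilon=0$ and $\varepsilon=1$ of the next statement.

\begin{theorem}\label{weighted}
Let $\mathrm{Re}\,\alpha>0$, $\varepsilon\ge0$, and $\lambda=\pi^{(m-1)/2}\,\Gamma(\alpha/2)/\Gamma((\alpha+m-1)/2)$. Then
\begin{equation}\label{weq}
\int_{\R^m}\frac{(R_Tf)(a,b)\,|b|^{\alpha-1}\,da\,db}{(1+|a|^2+\varepsilon b^2)^{(\alpha+m-1)/2}}
=\lambda\int_{\R^m}\frac{f(x)\,|x|^{\alpha-1}\,dx}{(1+\varepsilon|x|^2)^{\alpha/2}}
\end{equation}
whenever one of the two sides is finite with $|f|$ and $\mathrm{Re}\,\alpha$ in place of $f$ and $\alpha$.
\end{theorem}

The other two numbered statements in the introduction of \cite{Ru} follow at once; see Remark \ref{rest}. The inversion formulas and isomorphism theorems of that paper are a separate subject and are not treated here.

Let us compare the argument with earlier work. The standard route to the Oberlin--Stein theorem \cite{OS,Str1} embeds the Radon transform in an analytic family of operators, by means of fractional differentiation, and applies complex interpolation. Zorin-Kranich \cite{ZK} gives a detailed account, including the technical points that this raises and interpolation with the Hardy space $H^1$. A second route, developed by Drury \cite{Dr} and Christ \cite{Ch} for $k$-plane transforms, goes through multilinear forms with determinant kernels. The proof below needs no analytic families, Hardy spaces, fractional integrals, or multilinear estimates. Beyond basic integration theory and the $L^2$ Fourier transform, it quotes only the Hausdorff--Young inequality.

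Each ingredient is classical. Lemma \ref{line} is a case of Pitt's inequality \cite{Pi,DGT}. We prove it by cutting the frequencies at a point that depends on the level set, as Chemin and Xu \cite{CX} did for the Sobolev embedding. The closest work known to us is that of Kindermann and Hubmer \cite[Section 2]{KH}, in part extended to $k$-planes by Terzioglu \cite{Te}. Kindermann and Hubmer combine the Fourier slice formula with the Hausdorff--Young inequality to bound weighted $L^{p'}$ norms of the Fourier transform of the classical Radon transform, and they use Paley's inequality on $\R^m$ for lower bounds. Both papers quote the Oberlin--Stein theorem as a separate result. The observation made here, which we have not seen elsewhere, is that this simple bound and Pitt's inequality on the line already imply that theorem.

\medskip
\noindent{\bf Plan of the paper.} Section 2 collects three elementary formulas and proves the one-dimensional lemma. Theorem \ref{main} is proved in Section 3 and Theorem \ref{weighted} in Section 4. These two sections are independent of each other.

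\section{Preliminaries}

\subsection{Notation and elementary formulas}
Functions are taken to be Borel measurable, and $|E|$ is the Lebesgue measure of a set $E$. Constants $c$ depend only on $m$ and the exponents, and may change from line to line. We put $\hat g(y)=\int g(x)e^{-2\pi i x\cdot y}\,dx$. The Hausdorff--Young inequality \cite[Proposition 2.2.16]{Gr} states that, in any dimension,
\begin{equation}\label{HY}
\|\hat g\|_{p'}\le\|g\|_p,\qquad 1\le p\le2,\quad g\in L^p\cap L^2 .
\end{equation}
By reflection it also holds for the inverse Fourier transform.

For fixed $a$, the substitution $x_m=a\cdot x'+b$ has Jacobian one. Hence, for $f\in L^1(\R^m)$,
\begin{align}
\int_\R(R_Tf)(a,b)\,db&=\int_{\R^m}f(x)\,dx,\label{mass}\\
\int_\R(R_Tf)(a,b)\,e^{-2\pi ib\xi}\,db&=\hat f(-\xi a,\xi).\label{slice}
\end{align}
For the same reason, altering $f$ on a null set alters $(R_Tf)(a,\cdot)$ only on a null set. Next, for fixed $\xi\neq0$ the substitution $y'=-\xi a$ has Jacobian $|\xi|^{m-1}$. Therefore
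\begin{equation}\label{jac}
\int_{\R^{m-1}}\int_\R G(-\xi a,\xi)\,|\xi|^{m-1}\,d\xi\,da=\int_{\R^m}G(y)\,dy
\end{equation}
for every nonnegative or integrable $G$.

\subsection{An inequality on the line}

\begin{lemma}\label{line}
Let $2\le m<q<m+1$ and $1/r=1-m/q$. Then for all $\varphi\in L^2(\R)$,
\[
\|\varphi\|_r^q\le c\int_\R|\hat\varphi(\xi)|^q\,|\xi|^{m-1}\,d\xi .
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume that the integral on the right equals $1$. Put $p=q'<2$ and fix $\gamma$ with $q-2<\gamma<m-1$. For $N>0$ write $\varphi=u_N+v_N$, where $\hat u_N$ and $\hat v_N$ are the restrictions of $\hat\varphi$ to $|\xi|\le N$ and $|\xi|>N$. H\"older's inequality gives
\[
\|u_N\|_\infty\le\int_{|\xi|\le N}|\hat\varphi|\,d\xi
\le\Big(\int_{|\xi|\le N}|\xi|^{-\frac{m-1}{q-1}}\,d\xi\Big)^{1/p}=KN^{1/r},
\]
where $K=K(m,q)$ is finite because $q>m$. By (\ref{HY}) and H\"older's inequality,
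\begin{align*}
\|v_N\|_q^q\le\Big(\int_{|\xi|>N}|\hat\varphi|^p\,d\xi\Big)^{q/p}
&\le\Big(\int_{|\xi|>N}|\xi|^{-\frac{\gamma}{q-2}}\,d\xi\Big)^{q-2}\int_{|\xi|>N}|\hat\varphi|^q|\xi|^\gamma\,d\xi\\
&=c\,N^{q-2-\gamma}\int_{|\xi|>N}|\hat\varphi|^q|\xi|^\gamma\,d\xi ,
\end{align*}
since $\gamma>q-2$. On the set $E_N=\{|\varphi|>2KN^{1/r}\}$ we have $|v_N|>KN^{1/r}$. As $q/r=q-m$, Chebyshev's inequality yields
\[
|E_N|\le c\,N^{m-q}\,\|v_N\|_q^q\le c\,N^{m-2-\gamma}\int_{|\xi|>N}|\hat\varphi|^q|\xi|^\gamma\,d\xi .
\]
Now integrate in $N$. Since $\gamma<m-1$,
\begin{align*}
\|\varphi\|_r^r=(2K)^r\int_0^\infty|E_N|\,dN
&\le c\int_\R|\hat\varphi|^q|\xi|^\gamma\int_0^{|\xi|}N^{m-2-\gamma}\,dN\,d\xi\\
&=c\int_\R|\hat\varphi|^q|\xi|^{m-1}\,d\xi=c.\qedhere
\end{align*}
\end{proof}

\section{Mixed norm estimates. Proof of Theorem \ref{main}}

\subsection{Sufficiency}
Assume (\ref{exp}), so that $m<q\le\infty$. It is enough to prove (\ref{est}) for bounded $f\ge0$ with compact support. Indeed, monotone convergence then gives $\big\|R_T|f|\big\|_{q,r}\le c\,\|f\|_p$ for every $f\in L^p$, which implies both the absolute convergence and (\ref{est}). If $q=\infty$, then $p=r=1$ and (\ref{est}) follows from (\ref{mass}).

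\medskip
\noindent STEP 1: $m<q<m+1$. For each $a$ the function $(R_Tf)(a,\cdot)$ is bounded and has compact support. By (\ref{slice}) its Fourier transform is $\hat f(-\xi a,\xi)$. Apply Lemma \ref{line} to it, integrate in $a$, and use (\ref{jac}) and (\ref{HY}):
\[
\|R_Tf\|_{q,r}^q\le c\int_{\R^{m-1}}\int_\R|\hat f(-\xi a,\xi)|^q\,|\xi|^{m-1}\,d\xi\,da
=c\,\|\hat f\|_q^q\le c\,\|f\|_p^q .
\]

\medskip
\noindent STEP 2: $m+1\le q<\infty$. We use the familiar fact that a positive operator can be interpolated by H\"older's inequality alone. Let $(p_*,q_*,r_*)$ be the triple (\ref{exp}) with $q_*=m+1/2$, and put $s=q_*/q\in(0,1)$. Then
\[
\frac1p=1-s+\frac s{p_*},\qquad \frac1r=1-s+\frac s{r_*}.
\]
Normalize $\|f\|_p=1$ and set $g=f^{p/p_*}$. Then $\|g\|_{p_*}=1$ and $f=(f^p)^{1-s}g^s$. H\"older's inequality in $x'$ gives
\[
R_Tf\le\big(R_T(f^p)\big)^{1-s}(R_Tg)^s .
\]
By (\ref{mass}), $R_T(f^p)(a,\cdot)$ has integral $1$. Hence H\"older's inequality in $b$ gives
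\[
\|(R_Tf)(a,\cdot)\|_r\le\|(R_Tg)(a,\cdot)\|_{r_*}^s .
\]
Raise this to the power $q$ and integrate in $a$. Since $sq=q_*$, Step 1 applied to $g$ yields $\|R_Tf\|_{q,r}^q\le\|R_Tg\|_{q_*,r_*}^{q_*}\le c$.

\subsection{Necessity}
This part is standard. It uses dilations, as in \cite{Str2}, and a logarithmic example, as in \cite{So,Ru}. Suppose that (\ref{est}) holds on $C_c^\infty(\R^m)$, and fix a nonzero $f\ge0$ in this class. Then $0<\|R_Tf\|_{q,r}<\infty$. For $\mu,\nu>0$, the transform of $f(x'/\mu,x_m/\nu)$ is $\mu^{m-1}(R_Tf)(\mu a/\nu,b/\nu)$. So (\ref{est}) implies
\[
\mu^{m-1}(\nu/\mu)^{(m-1)/q}\,\nu^{1/r}\le C\,\mu^{(m-1)/p}\,\nu^{1/p}
\]
with $C$ independent of $\mu$ and $\nu$. The powers of $\mu$ must agree, whence $q=p'$. The powers of $\nu$ must agree, whence $1/r=1-m/p'$. In particular $p'\ge m$, that is, $p\le m/(m-1)$.

It remains to exclude $p=m/(m-1)$. The function
\[
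F(x)=\frac{(2+|x|^2)^{(1-m)/2}}{\log(2+|x|^2)}
\]
belongs to $L^{m/(m-1)}(\R^m)$. For fixed $(a,b)$ and large $|x'|$, the value $F(x',a\cdot x'+b)$ is at least a positive multiple of $|x'|^{1-m}/\log|x'|$. Thus $R_TF\equiv\infty$. Choose nonnegative $f_j\in C_c^\infty(\R^m)$ increasing to $F$. Then $\|f_j\|_p\le\|F\|_p$, whereas $\|R_Tf_j\|_{q,r}\to\infty$ by monotone convergence. This contradicts (\ref{est}) and completes the proof. \hfill$\square$

\begin{remark}
Let $(Rf)(\theta,t)$ be the integral of $f$ over the hyperplane $x\cdot\theta=t$, where $\theta\in S^{m-1}$. Then $(Rf)(\theta,\cdot)$ has integral $\int f$ and Fourier transform $\hat f(\xi\theta)$. Polar coordinates give
\[
\int_{S^{m-1}}\int_\R|\hat f(\xi\theta)|^q\,|\xi|^{m-1}\,d\xi\,d\theta=2\,\|\hat f\|_q^q .
\]
With these three facts in place of (\ref{mass})--(\ref{jac}), the sufficiency proof shows that $R$ maps $L^p(\R^m)$ boundedly to $L^q(S^{m-1};L^r(\R))$ under (\ref{exp}). The sphere has finite measure, so $q\le p'$ is also allowed. This is the inequality of \cite[Theorem 1]{OS} in its full range.
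\end{remark}

\section{Weighted equalities. Proof of Theorem \ref{weighted}}

Fix $x\ne0$. Following the classical device for evaluating homogeneous integrals, we compute
\[
J(x)=\int_{\R^m}|x\cdot y|^{\alpha-1}\,e^{-|y|^2-\varepsilon(x\cdot y)^2}\,dy
\]
in two ways. Both use the formula $\int_\R|\xi|^{w-1}e^{-A\xi^2}d\xi=\Gamma(w/2)A^{-w/2}$, valid for $A>0$ and $\mathrm{Re}\,w>0$. Rotating $x$ onto a coordinate axis, we get
\[
J(x)=\pi^{(m-1)/2}\,\Gamma(\alpha/2)\,\frac{|x|^{\alpha-1}}{(1+\varepsilon|x|^2)^{\alpha/2}} .
\]
On the other hand, put $y=(-\xi a,\xi)$ and $b=x_m-a\cdot x'$, so that $x\cdot y=\xi b$. Using (\ref{jac}) and integrating in $\xi$, we get
\[
J(x)=\Gamma\Big(\frac{\alpha+m-1}2\Big)\int_{\R^{m-1}}\frac{|b|^{\alpha-1}\,da}{(1+|a|^2+\varepsilon b^2)^{(\alpha+m-1)/2}} .
\]
Multiply both expressions by $f(x)$ and integrate over $\R^m$. In the second one, pass from $x_m$ to $b$ and integrate in $x'$ first. The result is (\ref{weq}). For $f\ge0$ and real $\alpha$, Tonelli's theorem justifies the change of order. That case supplies the absolute convergence needed in the general one. \hfill$\square$

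\begin{remark}\label{rest}
Let $1\le p<m/(m-1)$ and $\alpha>1-m/p'$. Then $\alpha>0$, and $|x|^{\alpha-1}(1+|x|^2)^{-\alpha/2}$ belongs to $L^{p'}(\R^m)$. So (\ref{weq}) with $\varepsilon=1$ and H\"older's inequality give
\[
\int_{\R^m}\frac{|(R_Tf)(a,b)|\,|b|^{\alpha-1}\,da\,db}{(1+|a|^2+b^2)^{(\alpha+m-1)/2}}\le c\,\|f\|_p ,
\]
which is \cite[Corollary 1.2]{Ru}. For $m=2n+1$ we have $|z|=2|a|\ge|a|$ in (\ref{HT}). Hence the same bound holds for $R_H$, with $(z,t)$ in place of $(a,b)$. This is \cite[Theorem 1.3]{Ru}.
\end{remark}

\end{document}
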